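\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\theoremstyle{plain}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Short proofs of two valuation formulas]{Short proofs of the $2$-adic valuation formulas for coefficients of $\prod_{n=0}^{\infty}\left(1-x^{2^{n}}\right)^{t}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_{m}(n)$ be the number of partitions of $n$ into powers of $2$ available in $m$ colors. Gawron, Miska and Ulas determined the $2$-adic valuation of $b_{2^{k}-1}(n)$, extending a theorem of Churchhouse. We give a short, self-contained proof of their result. It rests on a congruence modulo $8$ which deletes the last binary digit of $m$ and of $n$ at the same time. Churchhouse's theorem is obtained along the way.

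We also give a short proof of their formula for the $2$-adic valuation of the coefficients of the $2^{k}$-th power of the Prouhet-Thue-Morse series.
\end{abstract}

\maketitle

\section{Introduction}\label{Section1}

Let $\N=\{0,1,2,\ldots\}$ and $\N_{+}=\N\setminus\{0\}$. We write $s_{2}(n)$ for the number of ones in the binary expansion of $n$, and $\nu_{2}$ for the $2$-adic valuation, with $\nu_{2}(0)=+\infty$. The Prouhet-Thue-Morse (PTM) sequence $t_{n}=(-1)^{s_{2}(n)}$ has the generating function
\begin{equation*}
F(x)=\sum_{n=0}^{\infty}t_{n}x^{n}=\prod_{n=0}^{\infty}\left(1-x^{2^{n}}\right).
\end{equation*}
Put $H(x)=1/F(x)$. Splitting off the first factor of the product gives
\begin{equation}\label{fe}
F(x)=(1-x)F(x^{2}),\qquad H(x^{2})=(1-x)H(x).
\end{equation}
For $m\in\N_{+}$ define the integers $b_{m}(n)$ and $t_{m}(n)$ by
\begin{equation*}
H(x)^{m}=\sum_{n=0}^{\infty}b_{m}(n)x^{n},\qquad F(x)^{m}=\sum_{n=0}^{\infty}t_{m}(n)x^{n}.
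\end{equation*}
Thus $b_{1}$ is Euler's binary partition function and $b_{m}$ is its $m$-colored version.

Churchhouse \cite{Chu} computed $\nu_{2}(b_{1}(n))$ and found that it never exceeds $2$. Gawron, Miska and Ulas \cite[Theorem 4.6]{GMU} extended this computation to all $m=2^{k}-1$. Their proof begins with a congruence for $b_{2^{k}}(n)$ modulo $2^{k+2}$ and with the determination of all $\binom{2^{k}}{i}$ modulo $8$. A convolution with the PTM sequence then gives a five-term expression for $b_{2^{k}-1}(n)$ modulo $8$, which is reduced to the case $k=1$ and evaluated by Churchhouse's theorem. Sobolewski and Ulas \cite[Section 5]{SU} followed the same route to reach the modulus $32$ for $k\geq 3$. Ulas and \.{Z}mija \cite{UZ} solved the related valuation problem for the powers of $H(x)/(1-x)$.

One may ask whether the exponents $2^{k}-1$ can be linked to one another directly, with no analysis of $b_{2^{k}}$ for general $k$ or of the numbers $\binom{2^{k}}{i}$. In Section \ref{Section2} we show that they can. For odd $m$ the quotient $H(x)^{2m+1}/H(x^{2})^{m}$ is, modulo $8$, a linear polynomial with odd coefficients (Lemma \ref{halving}). The theorem of Gawron, Miska and Ulas, including Churchhouse's case, follows in a few lines (Theorem \ref{main}).

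Section \ref{Section3} is independent of Section \ref{Section2} and treats the other general valuation formula of \cite{GMU}, which concerns $t_{2^{k}}(n)$ (Theorem \ref{positive}). The original proof \cite[Theorem 3.3]{GMU} locates and counts the summands of least valuation in a recurrence. A recent proof by Shen \cite[Section 3]{Shen} computes the powers modulo $2$ of a rescaled transition matrix. We avoid both computations by using a second sequence which satisfies the same recurrence up to signs. Section \ref{Section4} contains remarks on the scope of the two arguments and a question.

\section{The $2$-adic valuation of the sequence $(b_{m}(n))_{n\in\N}$ with $m=2^{k}-1$}\label{Section2}

Congruences between power series are understood coefficientwise. They are preserved by the substitution $x\mapsto x^{2}$, and by multiplication or division by a series in $\Z[[x]]$ with constant term $1$.

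\begin{lem}\label{square}
We have $H(x)^{2}\equiv(1-x)(1+3x)\pmod{8}$.
\end{lem}
\begin{proof}
The polynomial $P(x)=(1-x)(1+3x)=1+2x-3x^{2}$ satisfies
\begin{equation*}
(1-x)^{2}P(x)=1-6x^{2}+8x^{3}-3x^{4}\equiv P(x^{2})\pmod{8}.
\end{equation*}
By (\ref{fe}), the series $G=PF^{2}$ therefore satisfies $G(x)\equiv G(x^{2})\equiv G(x^{4})\equiv\cdots\pmod{8}$. Hence $G(x)\equiv G(0)=1\pmod{8}$.
\end{proof}

The next lemma lets us halve the number of colors and the argument together.

\begin{lem}\label{halving}
For $r\in\N_{+}$ and $n\in\N$ we have
\begin{equation*}
b_{4r-1}(2n)\equiv b_{2r-1}(n),\qquad b_{4r-1}(2n+1)\equiv(4r-1)\,b_{2r-1}(n)\pmod{8}.
\end{equation*}
\end{lem}
\begin{proof}
Using in turn (\ref{fe}), Lemma \ref{square} and $4^{2}\equiv 0\pmod{8}$, we get
\begin{align*}
\frac{H(x)^{4r-1}}{H(x^{2})^{2r-1}}&=(1-x)\left(\frac{H(x)^{2}}{(1-x)^{2}}\right)^{r}\\
&\equiv(1-x)\left(1+\frac{4x}{1-x}\right)^{r}\equiv 1+(4r-1)x\pmod{8}.
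\end{align*}
Now multiply by $H(x^{2})^{2r-1}$ and compare coefficients.
\end{proof}

We can now prove the main theorem. Its second part is the formulation given in \cite[Theorem 4.6]{GMU}.

\begin{thm}\label{main}
Let $k\in\N_{+}$ and $n\in\N$. For $0\leq j<2^{k}$ we have
\begin{equation}\label{val}
\nu_{2}(b_{2^{k}-1}(2^{k}n+j))=
\begin{cases}
0, & \mbox{if } n=0,\\
1, & \mbox{if } n\geq 1 \mbox{ and } \nu_{2}(n) \mbox{ is even},\\
2, & \mbox{if } n\geq 1 \mbox{ and } \nu_{2}(n) \mbox{ is odd}.
\end{cases}
\end{equation}
Consequently,
\begin{equation}\label{valGMU}
\nu_{2}(b_{2^{k}-1}(2^{k+2}n+i))=
\begin{cases}
\nu_{2}(b_{1}(8n)), & \mbox{if } 0\leq i<2^{k},\\
1, & \mbox{if } 2^{k}\leq i<2^{k+1},\\
2, & \mbox{if } 2^{k+1}\leq i<3\cdot 2^{k},\\
1, & \mbox{if } 3\cdot 2^{k}\leq i<2^{k+2}.
\end{cases}
\end{equation}
Moreover, $b_{2^{k}-1}(n)$ is never divisible by $8$, and it is odd exactly when $n<2^{k}$.
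\end{thm}
\begin{proof}
Put $u_{0}=1$ and $u_{n}=t_{n}+3t_{n-1}$ for $n\geq 1$. We claim that $b_{2^{k}-1}(2^{k}n+j)$ is congruent modulo $8$ to an odd multiple of $u_{n}$. For $k=1$ this holds because (\ref{fe}) and Lemma \ref{square} give
\begin{equation*}
H(x)=\frac{H(x^{2})^{2}F(x^{2})}{1-x}\equiv(1+x)(1+3x^{2})F(x^{2})=(1+x)\sum_{n=0}^{\infty}u_{n}x^{2n}\pmod{8}.
\end{equation*}
For $k\geq 2$, Lemma \ref{halving} with $r=2^{k-2}$ replaces $(k,j)$ by $(k-1,\lfloor j/2\rfloor)$ at the cost of an odd factor. The claim follows by induction.

For $n\geq 1$ we have $s_{2}(n-1)=s_{2}(n)-1+\nu_{2}(n)$. Thus $u_{n}=-2t_{n}$ if $\nu_{2}(n)$ is even, and $u_{n}=4t_{n}$ if $\nu_{2}(n)$ is odd. This proves (\ref{val}) and the last sentence of the theorem.

To get (\ref{valGMU}), replace $n$ in (\ref{val}) by $4n$, $4n+1$, $4n+2$ and $4n+3$. In the first case the value is $\nu_{2}(b_{1}(8n))$, since the right side of (\ref{val}) depends on neither $k$ nor $j$.
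\end{proof}

\begin{rem}
{\rm The statement of Lemma \ref{square} is known. It is the case $m=2$ of \cite[Lemma 4.4(1)]{GMU}, and an equivalent form is contained in \cite[Corollary 2.3]{UZ}. The same paper finds the valuations of the coefficients of the even powers of $H(x)/(1-x)$ \cite[Theorem 2.4]{UZ}, uses the fact that a series invariant under $x\mapsto x^{p}$ is constant \cite[Lemma 3.2]{UZ}, and restates Churchhouse's theorem in terms of $t_{n}+3t_{n-1}$ \cite[Lemma 2.1]{UZ}. The factorization $H=H^{2}F$ is taken from \cite{GMU}. A descent from $k$ to $k-1$ also occurs there, for an auxiliary combination of PTM terms. The simplification here comes from Lemma \ref{halving}, which performs the descent on $b_{m}$ itself, so that this combination never has to be computed.}
\end{rem}

\section{The $2$-adic valuation of the sequence $(t_{m}(n))_{n\in\N}$ with $m=2^{k}$}\label{Section3}

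Fix $k\in\N$ and put
\begin{equation*}
m=2^{k},\qquad c(n)=\binom{n+m-1}{m-1},\qquad\mbox{so that}\qquad\sum_{n=0}^{\infty}c(n)x^{n}=\frac{1}{(1-x)^{m}}.
\end{equation*}
We need one inequality. It will not matter when equality holds in it.

\begin{lem}\label{termwise}
If $n=i+2j$ with $i,j\in\N$ and $i\leq m$, then
\begin{equation*}
\nu_{2}(c(n))\leq\nu_{2}\left(\binom{m}{i}c(j)\right).
\end{equation*}
\end{lem}
\begin{proof}
Let $d(a)=\max\{0,k-\nu_{2}(a)\}$, so that $2^{d(a)}$ is the order of $a$ in the additive group $\Z/m\Z$. Then $d(n)\leq d(i)+d(2j)$. Since $m$ divides $i\binom{m}{i}$, we also have $d(i)\leq\nu_{2}\left(\binom{m}{i}\right)$. It is therefore enough to prove that $\nu_{2}(c(n))\leq d(i)+\nu_{2}(c(j))$.

For $a\geq 1$ we have $(m-1)!\,a\,c(a)=a(a+1)\cdots(a+m-1)$. The factors on the right form a complete residue system modulo $m$. One of them is $m\lceil a/m\rceil$, and the others have the same valuations as $1,\ldots,m-1$ in some order. Together with $c(0)=1$, this gives
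\begin{equation*}
\nu_{2}(c(a))=d(a)+
\begin{cases}
0, & \mbox{if } m\mid a,\\
\nu_{2}(\lceil a/m\rceil), & \mbox{if } m\nmid a,
\end{cases}
\qquad a\in\N.
\end{equation*}

If $m\mid n$ or $\lceil n/m\rceil$ is odd, then $\nu_{2}(c(n))=d(n)\leq d(i)+d(j)\leq d(i)+\nu_{2}(c(j))$. Otherwise $(2l-1)m<n<2lm$ for some $l\in\N_{+}$, and $0\leq i\leq m$ forces $(l-1)m<j<lm$. Then $d(2j)=d(j)-1$, and
\begin{equation*}
\nu_{2}(c(n))=d(n)+1+\nu_{2}(l)\leq d(i)+d(j)+\nu_{2}(l)=d(i)+\nu_{2}(c(j)).\qedhere
\end{equation*}
\end{proof}

\begin{thm}\label{positive}
For all $k,n\in\N$ we have
\begin{equation*}
\nu_{2}(t_{2^{k}}(n))=\nu_{2}\left(\binom{n+2^{k}-1}{2^{k}-1}\right).
\end{equation*}
In particular, $t_{2^{k}}(n)\neq 0$.
\end{thm}
\begin{proof}
For integers $a$ and $b\neq 0$, the equality $\nu_{2}(a)=\nu_{2}(b)$ is equivalent to $\nu_{2}(a-b)>\nu_{2}(b)$. We use induction on $n$, starting from $t_{m}(0)=c(0)=1$. Subtracting the identities
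\begin{equation*}
F(x)^{m}=(1-x)^{m}F(x^{2})^{m},\qquad\frac{1}{(1-x)^{m}}=(1+x)^{m}\frac{1}{(1-x^{2})^{m}}
\end{equation*}
and taking the coefficient of $x^{n}$, we obtain
\begin{equation*}
t_{m}(n)-c(n)=\sum_{\substack{i+2j=n\\ 0\leq i\leq m,\ j\geq 0}}\binom{m}{i}\left((-1)^{i}t_{m}(j)-c(j)\right).
\end{equation*}
If $n\geq 1$, then $j<n$ in every summand, so $\nu_{2}((-1)^{i}t_{m}(j)-c(j))>\nu_{2}(c(j))$ by the induction hypothesis. By Lemma \ref{termwise}, every summand has valuation greater than $\nu_{2}(c(n))$. Hence $\nu_{2}(t_{m}(n))=\nu_{2}(c(n))$.
\end{proof}

\begin{rem}
{\rm Estimates of the same kind as Lemma \ref{termwise} occur in \cite[proof of Theorem 3.3]{GMU} and, as the integrality of the rescaled matrix, in \cite[Section 3]{Shen}. Both proofs go on to determine the cases of equality in order to exclude cancellation. Here the recurrence for $c(n)$ makes that step unnecessary.}
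\end{rem}

\section{Remarks and a question}\label{Section4}

If we keep track of the odd factors in the proof of Theorem \ref{main}, we obtain all the residues modulo $8$ from a single product:
\begin{equation*}
H(x)^{2^{k}-1}\equiv\left(1+3x^{2^{k}}\right)F\left(x^{2^{k}}\right)\prod_{i=1}^{k}\left(1+(2^{i}-1)x^{2^{k-i}}\right)\pmod{8}.
\end{equation*}
In particular, for $n\in\N$ and $0\leq j<2^{k}$ we have
\begin{equation*}
b_{2^{k}-1}(2^{k}n+j)\equiv b_{2^{k}-1}(j)\,b_{1}(2n)\pmod{8}.
\end{equation*}
For $k\geq 3$ these residues can also be read off from the formulas in \cite[Section 5]{SU}.

Lemma \ref{halving} does not require $r$ to be a power of $2$. It therefore reduces the study of $b_{m}(n)$ modulo $8$ for any odd $m$ to the case $m\equiv 1\pmod{4}$.

Finally, Shen \cite[Theorem 1.2]{Shen} proved that $t_{m}(n)$ and $\binom{n+m-1}{m-1}$ also have the same valuation for $m=3\cdot 2^{k}$ with $k\geq 2$. The argument of Section \ref{Section3} does not cover this family. Indeed, Lemma \ref{termwise} fails for $m=12$, $i=0$, $j=4$, because $\binom{15}{11}=1365$ is odd and $\binom{19}{11}=75582$ is even.

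\begin{ques}
Can Shen's formula for $m=3\cdot 2^{k}$, $k\geq 2$, be proved by a similar comparison of recurrences, after iterating the functional equation or grouping the summands?
\end{ques}

\end{document}
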